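\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\sVec}{sVec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
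\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Noetherianity of $\GL$-algebras at bounded Verlinde level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the ascending chain condition for those ideals of a finitely generated $\GL$-algebra that are cut out by homomorphisms to connected Hopf algebras, either ordinary ones or ones in a fixed finite symmetric tensor category. The characteristic and the degrees of the generators are arbitrary. The result extends Draisma's theorem to a large class of non-reduced ideals, and shows that each higher Verlinde category sees a noetherian part of the equivariant spectrum. We do not prove that the whole spectrum is noetherian.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A $\GL$-algebra is a commutative algebra with a polynomial action of the group $\GL=\bigcup_N\GL_N$. Draisma \cite{Dra} proved that a finitely generated one satisfies the ascending chain condition on \emph{reduced} $\GL$-ideals, meaning those whose quotient has no nilpotent elements. In positive characteristic the word ``reduced'' cannot be dropped: Ganapathy found an infinite ascending chain in characteristic two \cite{Gan1}, and later in every positive characteristic \cite{Gan2}.

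The chain of \cite{Gan1} satisfies $I_{n+1}^2\subset I_n$, so it is invisible to $\GL$-primes. Here a proper $\GL$-ideal is \emph{$\GL$-prime} if it contains one of two $\GL$-ideals whenever it contains their product. These ideals form the equivariant spectrum $\Spec_{\GL}$. Snowden \cite{Sno} showed that this space is noetherian in characteristic zero, and it is suggested in \cite{Gan1} that his theorem may survive in characteristic $p$.

\begin{question}\label{ques:main}
Is $\Spec_{\GL}(A)$ noetherian for every finitely generated $\GL$-algebra $A$ over a field of characteristic $p$?
\end{question}

Draisma's theorem does not answer this, because $\GL$-primes are often not reduced. Let $\bV=k^\infty$. The Frobenius powers $\fm^{[p^e]}$ of the maximal ideal of $\Sym(\bV)$ are distinct $\GL$-primes with the same zero set. Snowden detects the non-reduced primes of characteristic zero using super vector spaces. In characteristic $p$ one must allow for Frobenius thickenings, and the higher Verlinde categories $\Ver_p\subset\Ver_{p^2}\subset\cdots$ of \cite{BEO} take the place of super vector spaces. We prove noetherianity for all thickenings at once, in any one of these categories.

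Let $k$ be algebraically closed, and let $\cD$ be one of the categories $\Vect$, $\sVec$ (in characteristic $\neq2$) or $\Ver_{p^n}$ (in characteristic $p$). A \emph{Hopf $\GL$-algebra} in $\cD$ is a commutative Hopf algebra $R$ in the ind-completion of $\cD$, with a compatible polynomial action of $\GL$, whose degree zero part is the unit object. We impose no finiteness condition on $R$. Examples are:
\begin{itemize}
\item $\Sym(W)$, its truncations $\Sym(W)/\fm^{[p^e]}$, and the divided power algebra on $W$, for any polynomial representation $W$ with no constant part;
\item $\Sym(\bV\otimes X)$ for any $X$ in $\cD$;
\item tensor products of these.
\end{itemize}
A $\GL$-ideal of an ordinary $\GL$-algebra $A$ is \emph{$\cD$-closed} if it is an intersection of kernels of equivariant homomorphisms from $A$ to Hopf $\GL$-algebras in $\cD$. Each such kernel is $\GL$-prime (Lemma~\ref{lem:prime}).

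Our main tool is a structure theorem for limits of these algebras.

\begin{theorem}\label{thm:ultra}
Let $\wh R$ be a graded ultraproduct of Hopf $\GL$-algebras in $\cD$. Every finite length subrepresentation of $\wh R$ is contained in a $\GL$-subalgebra that is finitely presented over $k$.
\end{theorem}

It has the following consequence.

\begin{theorem}\label{thm:main}
Let $A$ be a finitely generated $\GL$-algebra over $k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $\cD$-closed ideals of $A$ satisfy the ascending chain condition. Thus every $\GL$-ideal $I$ contains a finitely generated $\GL$-ideal $F$ such that a homomorphism to a Hopf $\GL$-algebra in $\cD$ kills $I$ as soon as it kills $F$.
\item The $\cD$-closed $\GL$-primes form a noetherian subspace of $\Spec_{\GL}(A)$, and every $\cD$-closed ideal is an intersection of finitely many of them.
\item Every $\cD$-closed $\GL$-prime is the kernel of a homomorphism from $A$ to a finitely presented $\GL$-algebra in $\cD$.
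\end{enumerate}
\end{theorem}

Parts (a) and (b) hold with $\cD$ replaced by any finite symmetric tensor category (Remark~\ref{rmk:finite}). The ideals in question need not be finitely generated. Indeed, the union of the chain in \cite{Gan1} is identified there as the kernel of a map to an exterior algebra, so it is $\Vect$-closed.

The next result shows that Theorem~\ref{thm:main} goes well beyond reduced ideals even when $\cD=\Vect$. The \emph{join} $I*J$ of two ideals of $S=\Sym(P)$ is the kernel of the map $S\to S/I\otimes S/J$ sending $x\in P$ to $x\otimes1+1\otimes x$.

\begin{theorem}\label{thm:examples}
Reduced $\GL$-ideals of a finitely generated $\GL$-algebra are $\cD$-closed, as are intersections and preimages of $\cD$-closed ideals. In $\Sym(P)$, where $P$ has finite length and no constant part, joins of $\cD$-closed ideals are $\cD$-closed. In characteristic $p$, so are all Frobenius powers of its reduced $\GL$-ideals.
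\end{theorem}

So no infinite ascending chain can be built by these operations, even with unbounded Frobenius exponents and an unbounded number of steps. In particular, Theorem~\ref{thm:main} contains Draisma's theorem over $k$, which we do not use. In characteristic zero, Snowden shows that $\GL$-primes are detected on super vector spaces, so the case $\cD=\sVec$ contains his noetherianity theorem over $k$.

We fall short of answering Question~\ref{ques:main}. We do not show that every $\GL$-prime is $\Ver_{p^n}$-closed for some $n$, and our argument is not uniform in $n$. What we do show is that no single $\Ver_{p^n}$ can detect a counterexample.

The closest precedent for Theorem~\ref{thm:ultra} is the theorem of Erman--Sam--Snowden \cite{ESS} that a graded ultraproduct of polynomial rings is a polynomial ring. We borrow their plan of showing that the limit has enough infinitesimal translations. Their derivations vanish on $p$-th powers and are not available in $\cD$, so we use finite quotient algebras of bounded size instead (Proposition~\ref{prop:bounded}). The structure we find resembles that in the classical theorems of Borel \cite{Bor} and Milnor--Moore \cite{MM}. We collect background in \S\ref{s:prelim} and prove the three theorems in \S\ref{s:proofs}.

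\section{Recollections}\label{s:prelim}

\subsection{The category $\cD$}
We use two facts about $\cD$. First, it is a finite symmetric tensor category over $k$. Second,
\begin{equation}\label{eq:MN}
\Sym(X)\text{ has finite length for every simple object }X\not\cong\bone.
\end{equation}
This is clear for $\Vect$ and $\sVec$. For $\Ver_{p^n}$ it is part of the maximal nilpotence theorem of Coulembier--Flake--Newton--Ostrik \cite{CFNO}; see also \cite{CEO} for $p=2$. A reader interested only in ordinary Hopf algebras may take $\cD=\Vect$ throughout.

From now on ``object'' means ind-object. We identify objects with modules over a finite-dimensional basic algebra $\Lambda$. Each object thus has an underlying vector space, whose dimension is its length. A vector space $E$ is regarded as the object $E\otimes\bone$.

The tensor product induces an exact functor $\cD\boxtimes\cD\to\cD$ \cite[Proposition~1.11.2]{EGNO}. It is therefore given by
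\[
M\otimes M'=\mathbb{B}\otimes_{\Lambda\otimes_k\Lambda}(M\otimes_kM')
\]
for a finite-dimensional bimodule $\mathbb B$ that is projective over $\Lambda\otimes_k\Lambda$. As a vector space, $M\otimes M'$ is then naturally a summand of $(M\otimes_kM')^{\oplus\kappa}$, for a constant $\kappa$. The same holds for tensor products over a commutative $k$-algebra $\Omega$ acting on both factors. So the following facts carry over from ordinary modules.
\begin{enumerate}[label=(T\arabic*)]
\item We have $\dim(M\otimes M')\le\kappa\cdot\dim M\cdot\dim M'$.
\item If $M$ is flat over $\Omega$ then $M\otimes_\Omega-$ is exact. If $M'$ is also flat, then so is $M\otimes_\Omega M'$.
\item If $\Omega$ is a field and a family of $\Omega$-linear maps $M'\to M'_j$ is jointly injective, then so is the family $M\otimes_\Omega M'\to M\otimes_\Omega M'_j$.
\end{enumerate}
Formulas such as $t\mapsto t\otimes1+1\otimes t$ are shorthand for the evident morphisms. All algebras are commutative.

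The next lemma is the usual proof of the Hilbert basis property in this setting (see \cite{Ven} and \cite[\S6.4]{Cou}), combined with generic freeness.

\begin{lemma}\label{lem:hilbert}
Let $\Omega$ be a noetherian $k$-domain, let $X$ be an object of finite length, and let $B$ be a graded quotient of $\Omega\otimes\Sym(X)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every graded ideal of $B$ is generated by a graded subobject of finite length.
\item There is a nonzero $s\in\Omega$ such that $B[1/s]$ is flat over $\Omega[1/s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A composition series of $X$ induces a filtration of $B$ that is finite in each degree, and $\gr B$ is a quotient of $\Omega\otimes\Sym(\gr X)$. By \eqref{eq:MN}, the latter algebra is $\Omega[t_1,\dots,t_r]\otimes E$ with $E$ of finite length. So the underlying space of $\gr B$ is a finite $\Omega[t_1,\dots,t_r]$-module. Passing to associated gradeds gives the ascending chain condition on graded ideals, and hence (a).

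By generic freeness \cite[Theorem~14.4]{Eis}, $(\gr B)[1/s]$ is free over $\Omega[1/s]$ for some $s\ne0$. Each graded piece of $B[1/s]$ is then a finite extension of flat modules, which gives (b).
\end{proof}

For a connected graded Hopf algebra $H$ and $m>0$, let $\Prim_m(H)$ be the kernel of the reduced coproduct $H_m\to\bigoplus_{0<a<m}H_a\otimes H_{m-a}$. The following is a standard consequence of the arguments of \cite{MM}. We include a proof that does not choose bases.

\begin{lemma}\label{lem:MM}
Let $H'$ be a graded Hopf subalgebra of a connected graded Hopf algebra $H$. If a subobject $Z$ of $\Prim_m(H)$ lies in the ideal $H'_+H$, then it lies in $H'$.
\end{lemma}

\begin{proof}
Let $\pi\colon H\to H''=H/H'_+H$ be the quotient map, and put $\delta=(\id\otimes\pi)\Delta$. This is an algebra homomorphism sending $h'\in H'$ to $h'\otimes1$. Put $F_a=H'\cdot H_{\le a}$, so that $F_0=H'$ and $\delta(F_a)\subset H\otimes H''_{\le a}$.

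Since $(H'_+H)_a\subset F_{a-1}$, multiplication induces a surjection $H'\otimes H''_a\to F_a/F_{a-1}$. Its composite with the map $F_a/F_{a-1}\to H\otimes H''_a$ induced by $\delta$ is the inclusion $H'\otimes H''_a\subset H\otimes H''_a$. So the map induced by $\delta$ is injective. The hypotheses give $\delta(Z)\subset H\otimes H''_0$. Descending induction on $a$ now shows that $Z\subset F_0$.
\end{proof}

\subsection{Polynomial representations}
A \emph{polynomial representation} in $\cD$ is a $\Lambda$-module $M$ with a commuting polynomial action of $\GL$. It is graded by degree and by weight. We write $M(k^N)$ for the sum of the weight spaces supported on the first $N$ coordinates. Representations of degree $d$ are equivalent to modules over the finite-dimensional algebra $\Lambda\otimes_kS(d,d)$, where $S(d,d)$ is the Schur algebra \cite[\S3]{FS}. In particular, every representation is the directed union of its finite length subrepresentations.

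A $\GL$-algebra in $\cD$ is \emph{finitely presented} if it has the form $\Sym(T)/(Z)$, where $T$ and $Z\subset\Sym(T)$ have finite length. We allow $T$ to have a constant part. Homomorphisms of $\GL$-algebras are always equivariant.

\begin{lemma}\label{lem:prime}
The kernel of a homomorphism $\phi$ from an ordinary $\GL$-algebra to a Hopf $\GL$-algebra $R$ in $\cD$ is $\GL$-prime.
\end{lemma}

\begin{proof}
Let $\fa$ and $\fb$ be $\GL$-ideals not killed by $\phi$. Choose $f\in\fa$ and $g\in\fb$ not killed by $\phi$. After permuting coordinates, we may assume that their weights are supported on disjoint coordinate subspaces $U$ and $U'$.

The multiplication map $R(U)\otimes R(U')\to R$ is injective: a left inverse is $\Delta$ followed by the tensor product of the projections onto $R(U)$ and $R(U')$. The maps $\phi(f)\colon\bone\to R(U)$ and $\phi(g)\colon\bone\to R(U')$ are injective because $\bone$ is simple. Hence $\phi(fg)\ne0$.
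\end{proof}

\subsection{Ultraproducts}
Fix an ultrafilter on an index set, and let $K$ be the corresponding ultrapower of $k$. The ultraproduct $\wh M$ of objects $M_i$ is an object with an action of $K$. There is a natural map from $\wh M\otimes_K\wh M'$ to the ultraproduct of the $M_i\otimes M'_i$.
\begin{enumerate}[label=(U\arabic*)]
\item This map is an isomorphism if the dimensions of the $M'_i$ are bounded.
\end{enumerate}
This holds for vector spaces, and the formula for $\otimes$ reduces the general case to that one.

For polynomial representations we take the ultraproduct in each weight separately. The result is a polynomial representation over $k$ with a commuting action of $K$. The \emph{graded ultraproduct} of $\GL$-algebras $R_i$ is defined in this way. Finite-dimensional modules over a finite-dimensional algebra are finitely presented, so:
\begin{enumerate}[label=(U\arabic*),start=2]
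\item If $T$ has finite length, then $\Hom(T,\wh M)$ is the ultraproduct of the $\Hom(T,M_i)$.
\end{enumerate}

\section{Proofs of Theorems~\ref{thm:ultra}, \ref{thm:main}, and~\ref{thm:examples}}\label{s:proofs}

We first show that a Hopf algebra has enough quotient algebras of bounded size. The point is that the bound does not depend on the Hopf algebra.

\begin{proposition}\label{prop:bounded}
For each $m$ there is a constant $c(m)$, depending only on $m$ and $\cD$, with the following property. For every connected graded Hopf algebra $H$, the graded homomorphisms from $H$ to connected graded algebras of dimension at most $c(m)$ are jointly injective on $H_{\le m}$.
\end{proposition}

\begin{proof}
We use induction on $m$, starting from $c(0)=1$. We take $c(m)\ge c(m-1)$ and $c(m)\ge\kappa\,c(m-1)^2$, and enlarge it further below.

Let $\psi\colon H\to C$ and $\psi'\colon H\to C'$ be homomorphisms to algebras of dimension at most $c(m-1)$. Then $(\psi\otimes\psi')\Delta$ is a homomorphism to an algebra of dimension at most $c(m)$. By induction and (T3), the maps $\psi\otimes\psi'$ are jointly injective on $H_a\otimes H_{m-a}$ for $0<a<m$. So the joint kernel in degree $m$ is contained in $\Prim_m(H)$. It therefore suffices to show that each simple subobject $Z\subset\Prim_m(H)$ survives in a graded quotient algebra of bounded dimension.

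By Zorn's lemma there is a graded Hopf ideal that is maximal among those not containing $Z$. Replacing $H$ by the quotient, we may assume that every nonzero graded Hopf ideal contains $Z$. We claim that $\dim H_j$ is now bounded for $j\le m$. Granting this, $H/H_{>m}$ is the required quotient.

The object $H_j/\Prim_j(H)$ embeds in $\bigoplus_{0<a<j}H_a\otimes H_{j-a}$. By induction on $j$ and (T1), it is enough to bound $\dim\Prim_j(H)$. The category $\cD$ has finitely many simple objects, and their injective hulls have finite length. So it is enough to bound the multiplicity of each simple object $X$ in the socle of $\Prim_j(H)$.

Suppose that $X\otimes k^r\subset\Prim_j(H)$ with $r>0$. For $v\in k^r\setminus\{0\}$, let $H^v$ be the Hopf subalgebra generated by $X\otimes v$. The nonzero Hopf ideal $H^v_+H$ contains $Z$, so $Z\subset H^v$ by Lemma~\ref{lem:MM}. Hence $m=je$ for an integer $e\geq 1$, and $Z$ lies in the image of the multiplication map
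\[
\mu_v\colon X^{\otimes e}\cong(X\otimes v)^{\otimes e}\longrightarrow H_m.
\]
Let $E$ be the injective hull of $Z$, and extend the inclusion $Z\subset E$ to a map $\lambda\colon H_m\to E$. Then $v\mapsto\lambda\mu_v$ is a homogeneous polynomial map
\[
k^r\longrightarrow\Hom(X^{\otimes e},E)
\]
of degree $e$ that vanishes only at the origin. Since $k$ is algebraically closed, this forces $r\le\dim\Hom(X^{\otimes e},E)$. As $X$ and $Z$ are simple and $e\le m$, the right side is bounded in terms of $m$ and $\cD$.
\end{proof}

Now let $\wh R$ be a graded ultraproduct of Hopf $\GL$-algebras $R_i$, so that $\wh R_0=K$. In general $\wh R$ does not inherit a coproduct, since the coproducts in the $R_i$ may have unbounded tensor rank. The next lemma recovers the part of the coproduct that we need.

Fix $d\ge1$ and a finite length subrepresentation $T\subset\wh R_d$ (over $k$). Let $L$ be the $K$-subalgebra generated by $\wh R_1,\dots,\wh R_{d-1}$, and let $L[T]$ be the subalgebra generated by $L$ and $T$. Put
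\[
\fJ=\ker\bigl(L\otimes\Sym(T)\to L[T]\bigr),\qquad B=L[T]/L_+L[T].
\]
Then $B=(K\otimes\Sym(T))/J$, where $J$ is the image of $\fJ$ modulo $L_+$. We grade $B$ by placing $T$ in degree one, and write $\bar t$ for the image of $t\in T$ in $B$.

\begin{lemma}\label{lem:rho}
There is a $K$-algebra homomorphism $\rho\colon L[T]\to B\otimes_KL[T]$ such that
\[
\rho(l)=1\otimes l\quad(l\in L),\qquad\rho(t)=\bar t\otimes1+1\otimes t\quad(t\in T).
\]
\end{lemma}

\begin{proof}
The formulas define a homomorphism $\tilde\rho$ on $L\otimes\Sym(T)$. We must show that it kills $\fJ$. It suffices to do so after evaluating on $k^N$ for each $N$. We fix $N$ and suppress it from the notation.

Let $\psi_i\colon R_i\to C_i$ be graded homomorphisms to connected graded algebras of bounded dimension, and let $\psi\colon\wh R\to C$ be their ultraproduct. By (U1), the maps $(\id\otimes\psi_i)\Delta$ induce a $K$-algebra homomorphism
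\[
\tau\colon\wh R\longrightarrow\wh R\otimes_KC.
\]
On $\wh R_e$, for $e>0$, it agrees with $x\mapsto x\otimes1+1\otimes\psi(x)$ modulo $\sum_{0<a<e}\wh R_a\otimes_KC$.

Since $\wh R_a\subset L_+$ for $0<a<d$, it follows that $\tau$ maps $L[T]$ into $L[T]\otimes_KC$. It also follows that the composite
\[
L\otimes\Sym(T)\longrightarrow L[T]\xrightarrow{\ \tau\ }L[T]\otimes_KC\longrightarrow B\otimes_KC
\]
agrees with $(\id\otimes\psi)\tilde\rho$ on the generators $\wh R_1,\dots,\wh R_{d-1}$ and $T$. The two maps are thus equal, so $(\id\otimes\psi)\tilde\rho$ kills $\fJ$.

The maps $\psi$ obtained in this way are jointly injective on $\wh R$. Indeed, let $x=(x_i)$ be a nonzero vector of degree $m$. Proposition~\ref{prop:bounded} lets us choose the $\psi_i$ so that $\dim C_i\le c(m)$ for all $i$ and $\psi_i(x_i)\ne0$ for almost all $i$. By (T3), $\tilde\rho$ kills $\fJ$.
\end{proof}

Let $T=\bigoplus_\mu T_\mu$ be the weight decomposition. Let $B^\mu$ be the image of $K\otimes\Sym(T_\mu)$ in $B$, and let $J^\mu$ be the kernel of this map.

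\begin{lemma}\label{lem:factor}
Multiplication induces an isomorphism $\bigotimes_\mu B^\mu\to B$, where the tensor product is over $K$.
\end{lemma}

\begin{proof}
The composite of $\rho$ with $B\otimes_KL[T]\to B\otimes_KB$ kills $L_+$. It therefore makes $B$ a Hopf algebra over $K$ in which the image of $T$ is primitive. Each $B^\mu$ is a Hopf subalgebra, and $B'=\bigotimes_\mu B^\mu\to B$ is a surjection of graded Hopf algebras that preserves weights.

Suppose the kernel is nonzero, and let $m>0$ be the least degree in which it is nonzero. The map is injective in lower degrees, so the degree $m$ part of the kernel is primitive. Now
\[
\Prim_m(B')=\bigoplus_\mu\Prim_m(B^\mu),
\]
as one sees by following the coproduct with the projections onto complementary groups of factors. The summand indexed by $\mu$ has weight $m\mu$, and these weights are distinct. The kernel is graded by weight, so it meets some $B^\mu$. But $B^\mu$ embeds in $B$, a contradiction.
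\end{proof}

We can now prove the structure theorem. It is not enough to find finitely many relations over $K$, since the relations must also specialize correctly in all degrees at once. We therefore keep track of flatness over the ring of constants.

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
Call a $\GL$-subalgebra $A\subset\wh R$ \emph{good} if it is finitely presented over $k$, it is flat over $\Omega=A_0$, and the map $K\otimes_\Omega A\to\wh R$ is injective. Here $\Omega$ is a finitely generated $k$-subalgebra of $K$. If $A$ is good and $s\in\Omega$ is nonzero, then $A[1/s]$ is good.

Let $L^d$ be the $K$-subalgebra generated by $\wh R_1,\dots,\wh R_d$. We show by induction on $d$ that every finite length subrepresentation $W\subset L^d$ lies in a good subalgebra of $L^d$. Since $\wh R=\bigcup_dL^d$, this proves the theorem. For $d=0$ we take the $k$-subalgebra of $K$ generated by $W$.

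Let $d\ge1$ and $L=L^{d-1}$. Choose $T\subset\wh R_d$ of finite length with $W\subset L[T]$, and use the notation introduced above.

\emph{Choosing the relations.} The weights $\mu$ of $T$ fall into finitely many orbits under permutations of the coordinates. For one $\mu$ in each orbit, Lemma~\ref{lem:hilbert}(a) gives a graded subobject $Y^\mu$ of finite length over $k$ that generates $J^\mu$. Define the remaining $Y^\mu$ by applying permutations. Then the subrepresentation $Y\subset J$ generated by all the $Y^\mu$ has finite length. Choose a finite length subrepresentation $\tilde Y\subset\fJ$ that maps onto $Y$ modulo $L_+$.

By induction there is a good subalgebra $A'\subset L$ such that $A'\otimes\Sym(T)$ contains $\tilde Y$ and its image in $\wh R$ contains $W$. Put $\Omega=A'_0$. Then $Y\subset\Omega\otimes\Sym(T)$, and we may define
\[
B^\mu_\Omega=(\Omega\otimes\Sym(T_\mu))/(Y^\mu),\qquad B_\Omega=\bigotimes_\mu B^\mu_\Omega,
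\]
the tensor product being over $\Omega$. The $B^\mu_\Omega$ fall into finitely many isomorphism classes. After inverting one element of $\Omega$, we may assume by Lemma~\ref{lem:hilbert}(b) that all of them are flat. Then $B_\Omega$ is flat by (T2), and $K\otimes_\Omega B_\Omega=B$ by Lemma~\ref{lem:factor}. Set
\[
A=(A'\otimes\Sym(T))/(\tilde Y).
\]
This algebra is finitely presented and has $A_0=\Omega$. It maps to $L[T]$, and its image contains $W$.

\emph{There are no further relations.} Let $F_m$ be the image of $A'\otimes\Sym^{\le m}(T)$ in $A$. The part of $\tilde Y$ of polynomial degree $md$ lies in
\[
(\Omega\otimes\Sym^m(T))\oplus(A'_+\otimes\Sym^{<m}(T)),
\]
and its projection to the first summand is the corresponding part of $Y$. Hence $Y$ vanishes in $\gr A$, and we obtain a surjection
\[
\alpha\colon A'\otimes_\Omega B_\Omega\longrightarrow\gr A.
\]
The composite $A\to L[T]\xrightarrow{\rho}B\otimes_KL[T]$ sends $F_m$ into $B_{\le m}\otimes_KL[T]$. It therefore induces a map
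\[
\beta\colon\gr A\longrightarrow B\otimes_KL[T].
\]
The formulas of Lemma~\ref{lem:rho} give $\beta\alpha(a\otimes b)=b\otimes a$.

The $K$-linear extension of $\beta\alpha$ is injective, because $K\otimes_\Omega A'\to L$ is injective and $K\otimes_\Omega B_\Omega=B$. The source of $\alpha$ is flat over $\Omega$, so it embeds in its extension to $K$. Thus $\alpha$ is an isomorphism, and the $K$-linear extension of $\beta$ is injective.

The filtration of $A$ is finite in each polynomial degree. So $A$ is flat over $\Omega$, and $K\otimes_\Omega A\to B\otimes_KL[T]$ is injective. This map factors through $L[T]$. Hence $A\subset K\otimes_\Omega A$ embeds in $L[T]$, and its image is a good subalgebra containing $W$.
\end{proof}

\begin{proposition}\label{prop:almostall}
Let $A$ be a finitely generated ordinary $\GL$-algebra. Let $\phi_i\colon A\to R_i$ be homomorphisms to Hopf $\GL$-algebras in $\cD$, and let $\phi\colon A\to\wh R$ be the induced homomorphism. Then $\ker\phi\subset\ker\phi_i$ for almost all $i$.
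\end{proposition}

\begin{proof}
Let $P\subset A$ be a generating subrepresentation of finite length. By Theorem~\ref{thm:ultra}, $\phi$ factors as a homomorphism $\sigma\colon A\to A'=\Sym(T)/(Z)$ to a finitely presented algebra, followed by an inclusion $\theta\colon A'\to\wh R$. In particular $\ker\phi=\ker\sigma$.

By (U2), the map $T\to\wh R$ comes from maps $T\to R_i$. Again by (U2), the induced homomorphisms $\Sym(T)\to R_i$ kill $Z$ for almost all $i$. For these $i$ they define homomorphisms $\theta_i\colon A'\to R_i$. A third application of (U2) shows that $\theta_i\sigma$ and $\phi_i$ agree on $P$ for almost all $i$. For such $i$ we have $\phi_i=\theta_i\sigma$, and so $\ker\sigma\subset\ker\phi_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Suppose that $I_1\subsetneq I_2\subsetneq\cdots$ are $\cD$-closed. Choose a homomorphism $\phi_i$ to a Hopf $\GL$-algebra that kills $I_i$ but not $I_{i+1}$, and fix a non-principal ultrafilter. Each $I_j$ is killed by $\phi_i$ for all $i\ge j$, so $\phi$ kills $\bigcup_jI_j$. By Proposition~\ref{prop:almostall}, some $\phi_i$ kills this union, a contradiction.

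Write $\overline I$ for the smallest $\cD$-closed ideal containing $I$. For the second assertion, choose a finitely generated $F\subset I$ with $\overline F$ maximal. Then $\overline F=\overline I$.

(b) A closed subset of the space of $\cD$-closed primes is determined by the intersection of its members, and this intersection is $\cD$-closed. So the space is noetherian by (a).

Suppose some $\cD$-closed ideal is not a finite intersection of $\cD$-closed primes, and let $I$ be maximal with this property. Then $I$ is proper and not $\GL$-prime, so $\fa\fb\subset I$ for some $\GL$-ideals $\fa,\fb$ strictly containing $I$. By Lemma~\ref{lem:prime}, a homomorphism to a Hopf $\GL$-algebra that kills $I$ kills $\fa$ or $\fb$. Thus $I=\overline\fa\cap\overline\fb$, contradicting maximality.

(c) Write the prime as $\fp=\bigcap_i\ker\phi_i$. For $f\notin\fp$, the set $U_f=\{i\mid\phi_i(f)\ne0\}$ is nonempty. Given $f,g\notin\fp$, the product of the $\GL$-ideals they generate contains some $h\notin\fp$, and $U_h\subset U_f\cap U_g$. So there is an ultrafilter containing every $U_f$. For this ultrafilter $\ker\phi=\fp$, and Theorem~\ref{thm:ultra} shows that $\phi$ factors through a finitely presented subalgebra of $\wh R$.
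\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
The claims about intersections and preimages are immediate.

Let $I\subset A$ be a reduced $\GL$-ideal, and let $f\in A(k^N)$ lie outside $I$. By the Nullstellensatz there is a homomorphism $\xi\colon A(k^N)\to k$ that kills $I(k^N)$ but not $f$. For $g\in A(k^M)$, consider the polynomial function
\[
\gamma\longmapsto\xi(A(\gamma)g),\qquad\gamma\in\Hom(k^M,k^N).
\]
This construction defines a homomorphism $A\to\Sym(\bV\otimes(k^N)^*)$. It kills $I$, because $I$ is stable under all linear maps. Taking $\gamma=\id$ shows that it does not kill $f$. So $I$ is $\cD$-closed.

Now let $S=\Sym(P)$. Suppose that $I=\bigcap_i\ker\phi_i$ and $J=\bigcap_j\ker\psi_j$. By (T3), the maps $\phi_i\otimes\psi_j$ are jointly injective on $S/I\otimes S/J$. Their targets are Hopf $\GL$-algebras, so $I*J$ is $\cD$-closed.

Finally, let $I$ be reduced and let $q$ be a power of $p$. The algebra $S/\fm^{[q]}$ is a Hopf $\GL$-algebra, so it suffices to prove that $I^{[q]}=I*\fm^{[q]}$. Choose a basis $\{x_j\}$ of $P$. Every $f\in S$ can be written uniquely as $\sum_\alpha g_\alpha^qx^\alpha$ with $0\le\alpha_j<q$, and $f\in I^{[q]}$ if and only if every $g_\alpha$ lies in $I$. On the other hand,
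\[
f(x+y)\equiv\sum_\alpha g_\alpha(x)^q(x+y)^\alpha\pmod{(y_j^q)}.
\]
The coefficient of $y^\beta$ on the right is $g_\beta^q$ plus an $S$-linear combination of the $g_\alpha^q$ with $\alpha>\beta$. So $f\in I*\fm^{[q]}$ if and only if every $g_\alpha^q$ lies in $I$. Since $I$ is reduced, the two conditions agree.
\end{proof}

\begin{remark}\label{rmk:finite}
Every finite symmetric tensor category $\mathcal C$ over $k$ admits an exact faithful symmetric monoidal functor to one of the categories $\cD$. This is due to Deligne \cite{Del} in characteristic zero, and is proved in \cite{CF} and \cite{OAI} in characteristic $p$. Such a functor preserves Hopf $\GL$-algebras and kernels. So $\mathcal C$-closed ideals are $\cD$-closed, and parts (a) and (b) of Theorem~\ref{thm:main} hold for $\mathcal C$ with the same proofs.
\end{remark}

\begin{remark}
It is essential that our Hopf algebras are defined over a field. Let $I\subset A$ be any $\GL$-ideal, and take $\xi$ in the last proof to be the quotient map onto $C=A(k^N)/I(k^N)$. We obtain a homomorphism $A\to C\otimes\Sym(\bV\otimes(k^N)^*)$ whose kernel contains $I$ and agrees with $I$ on $k^N$. If Hopf algebras over arbitrary coefficient rings were allowed, every $\GL$-ideal would therefore be closed, and Theorem~\ref{thm:main} would contradict \cite{Gan1}.
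\end{remark}

\begin{remark}
The dependence on $n$ already appears in Proposition~\ref{prop:bounded}. As $n$ grows, $\Ver_{p^n}$ contains simple objects $X$ for which $X\otimes X$ is arbitrarily long, and the constants $\kappa$ and $c(m)$ that we use grow with them. Treating all $n$ at once seems to require a different source of translations.
\end{remark}

\end{document}
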